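# Computing the Conditional Number Estimate of the Largest Lyapunov Exponent in Square-Root Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest Lyapunov exponent $\lambda$ is the rate at which iteration destroys significant bits, and it can be estimated from the conditional number. Existing methods that follow a prescribed chaotic orbit reliably for $N$ steps store about $\lambda N$ bits or more. This work proves that so much memory is unnecessary. For smooth maps in any dimension that can be evaluated in logarithmic memory, $O(\sqrt{N\log N})$ bits suffice to compute any bounded orbit, its Jacobian and the conditional number estimate to polynomially many digits. The same bound holds for piecewise affine maps, whose orbits are obtained exactly. Polynomial differential equations need $O(\sqrt T\log T)$ bits up to time $T$. The Logistic, Sine, Hénon and Lozi maps and the Lorenz system are covered.

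## 1 Introduction

A positive largest Lyapunov exponent (LLE) is the usual evidence of chaos. It is also an obstacle to its own calculation, since the rounding errors in the orbit used to estimate it grow at the rate being measured.

The classical estimators follow tangent vectors [2], and a later one uses the growth of rounding errors [11]. Silva et al. [16] average the logarithm of the conditional number, usually called the condition number, along a double-precision orbit. They test this on four maps, give no error bound, and leave continuous systems open. Methods that control the error use long numbers. For interval maps, Spandl [17] shows that the mantissa in rigorous floating-point iteration grows by at least $\lambda$ bits per step, and gives an algorithm that is optimal in this measure. Wang and Li [18] find a corresponding linear law for flows. Blanc and Bournez [3] identify memory with precision up to polynomial factors.

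Okada and Kijima [13] ask whether the $N$-th symbol generated by a tent map, a $\beta$-transformation or the Logistic map can be found with $o(N)$ memory. For tent maps they obtain polylogarithmic memory when the initial condition is drawn at random [13] or may be perturbed [14]. This does not give the orbit of a prescribed point. Williams [19] simulates $t$ steps of any multitape Turing machine with memory $O(\sqrt{t\log t})$. Direct iteration takes at least order $N^2$ steps, so his theorem gives no saving here.

This paper computes the estimate of [16] along the true orbit, with a guaranteed error, in memory $O(\sqrt{N\log N})$. To my knowledge it is the first sublinear bound for prescribed orbits of general chaotic maps. It also answers the memory question of [13] for every rational initial condition of tent maps and $\beta$-transformations with rational slope. The idea is to arrange the calculation so that nonlinear iteration acts only on short numbers, while long numbers are propagated only by linear recurrences and are never stored.

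Four known tools are used: the Newton step for a whole orbit [1], the halving pattern of fast continued fraction algorithms [15], the memory reuse of Cook and Mertz [5], and the rounding of Frank and Tardos [6]. The whole-orbit problem is badly conditioned when $\lambda>0$ [9]. The precision schedule of Section 3 is what makes the Newton step usable in that case.

## 2 Preliminary Concepts

Logarithms have base 2, and $\|\cdot\|$ denotes the maximum norm or its operator norm. Implied constants may depend on the system, but not on $N$ or on the initial condition.

### 2.1 Conditional Number

For an orbit $x_{k+1}=f(x_k)$ in $\mathbb R^d$, put

$$J_N=Df(x_{N-1})\cdots Df(x_0),\qquad \kappa_N=\frac{\|x_0\|\,\|J_N\|}{\|x_N\|},\qquad \Lambda_N=\frac1N\log\kappa_N. \tag{1}$$

Thus $\kappa_N$ is the conditional number of $f^N$ at $x_0$. If $d=1$ and no iterate vanishes, it is the product of the numbers $|x_kf'(x_k)/f(x_k)|$, so $\Lambda_N$ is exactly the estimate of [16]. If $d>1$, the product of the one-step numbers is only an upper bound for $\kappa_N$, and we use (1).

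Let $K$ be compact, let $0<\rho\le1$, and let $K_\rho$ be the closed $\rho$-neighbourhood of $K$. Assume that $f$ is $C^2$ on an open set containing $K_\rho$. There is then $L\ge2$ such that, whenever $x$ and $y$ lie in one closed $\rho$-ball centred in $K$,

$$\begin{gathered}\|Df(y)\|\le L,\qquad \|Df(x)-Df(y)\|\le L\|x-y\|,\\ \|f(x)-f(y)-Df(y)(x-y)\|\le L\|x-y\|^2.\end{gathered} \tag{2}$$

The following standard facts link (1) to the loss of bits and to the LLE.

**Proposition 1.**

(i) Suppose that $x_0,\dots,x_N\in K$ and $\delta\le\min(\rho L^{-N},\tfrac12\|J_N\|L^{-2N})$. The maximum of $\|f^N(x)-x_N\|$ over $\|x-x_0\|\le\delta$ lies between $\frac12\delta\|J_N\|$ and $\frac32\delta\|J_N\|$.

(ii) Let $\mu$ be an ergodic invariant probability on $K$, with LLE $\lambda$, for which $\log\|x\|$ is integrable. Then $\Lambda_N\to\lambda$ for $\mu$-almost every $x_0$.

*Proof.* (i) By induction, $\|f^k(x)-x_k\|\le L^k\delta\le\rho$. Summing the Taylor remainders in (2) gives

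$$\|f^N(x)-x_N-J_N(x-x_0)\|\le\sum_{k<N}L^{N-1-k}L^{2k+1}\delta^2\le L^{2N}\delta^2\le\tfrac12\delta\|J_N\|.$$

(ii) By the Furstenberg–Kesten theorem [7], $N^{-1}\log\|J_N\|\to\lambda$ almost everywhere. By Birkhoff's theorem, $N^{-1}\log\|x_N\|\to0$. ∎

At high precision, therefore, $N$ steps lose $\log\kappa_N+O(1)=(\lambda+o(1))N$ significant bits, whatever algorithm is used. This determines how many digits must be read. It does not determine how many must be stored.

### 2.2 Arithmetic with Small Memory

*Memory* means the number of work bits of a deterministic Turing machine. The input is read-only and may be read repeatedly, and the output is write-only. We use three facts about data of length $n^{O(1)}$.

- **(F1)** A composition of $j$ procedures, each with memory $S\ge\log n$, needs memory $O(jS)$. Intermediate bits are recomputed when requested.
- **(F2)** Sums and products of lists of integers, integer quotients, and the recovery of an integer from its residues modulo $O(\log n)$-bit primes need memory $O(\log n)$ [4, 10].
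- **(F3)** The product of a list of integer matrices of fixed size needs memory $O(\log n)$.

For (F3), multiply the matrices in order modulo each of $n^{O(1)}$ small primes and apply (F2). Adding a large power of two to each entry before recovery takes care of signs.

**Definition.** A map as in Section 2.1 is *admissible of order* $\nu$, an integer $\nu\ge1$, if $f(y)$ and $Df(y)$ can be computed within $2^{-n}$ with memory $O(\log^\nu n)$, for every $y\in K_\rho$ with at most $n$ binary places.

By (F2), polynomial maps with rational coefficients are admissible of order 1. So is $x\mapsto1.2\pi\sin x$: one sums $O(n)$ terms of the series for sine and cosine, and of the arctangent series in Machin's formula for $\pi$. Likewise, the series for $\ln(1-u)$ with $0\le u\le\frac12$ gives logarithms in logarithmic memory.

### 2.3 Reuse of Memory

Let $s\ge\log N$ and $\log N\le B\le N^{O(1)}$. Consider an ordered list of $h$ binary strings, each of length $N^{O(1)}$ and each named by $O(\log N)$ bits. Suppose that every string is of one of two kinds.

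- A string is *light* if each of its bits can be computed with memory $O(s)$, given read access to the input and to the earlier strings.
- A string is *narrow* if it equals $G(v)$, where $v$ is one earlier string of length at most $B$, and each bit of $G$ can be computed with memory $O(B)$ on every argument of that length.

One program, given the name and the numerical parameters, must serve for all strings. It must also find the kind, the length and the name of $v$ with memory $O(s)$.

**Lemma 2.** Every bit of every string can be computed with memory $O(hs+B)$.

The proof adapts the procedure of Cook and Mertz [5], as explained in [8], so that long light strings may lie between the narrow ones.

*Proof.* Put $r=\lceil\log B\rceil$, $n=\lceil B/r\rceil$ and $H=\{0,\dots,2^r-1\}$. Choose a prime $q$ with $n2^r+1<q\le2(n2^r+1)$. A vector in $\mathbb F_q^n$ occupies $O(B)$ bits.

After padding, the argument of a narrow string is a point $v\in H^n$, and a given output bit is a function $g:H^n\to\{0,1\}$. This function extends to the polynomial

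$$\hat g(z)=\sum_{u\in H^n}g(u)\prod_{j=1}^n\ \prod_{c\in H\setminus\{u_j\}}\frac{z_j-c}{u_j-c}$$

over $\mathbb F_q$, of degree less than $q-1$. At a stored point $z$, it can be evaluated term by term with memory $O(B)$. The sum $\sum_{\omega\ne0}\omega^e$ equals $-1$ for $e=0$ and vanishes for $0<e<q-1$. Hence

$$g(v)=-\sum_{\omega\in\mathbb F_q\setminus\{0\}}\hat g(\omega\tau+v)\qquad\text{for every }\tau\in\mathbb F_q^n. \tag{3}$$

Keep one global register $\tau\in\mathbb F_q^n$ and one global scratch area of $O(B)$ bits. By induction along the list, we construct a procedure that returns any requested bit and restores $\tau$, whatever $\tau$ contains.

For a light string, run its program and answer each request for an earlier bit by a recursive call. For a narrow string, do the following for each $\omega\ne0$.

1. Multiply the register by $\omega$.
2. For $j=1,\dots,n$, obtain the $r$ bits of $v_j$ by recursive calls, and add $v_j$ to coordinate $j$.
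3. Evaluate $\hat g$ at the register, using the scratch area, and add the value to a local accumulator.
4. Recompute and subtract each $v_j$, and then divide the register by $\omega$.

The recursive calls leave the register unchanged. Step 3 therefore evaluates $\hat g(\omega\tau+v)$, step 4 restores $\tau$, and (3) gives the bit.

No recursive call occurs during step 3, so the scratch area can be shared. Each active call keeps $O(s+\log q)=O(s)$ private bits. Calls go only to earlier strings, so at most $h$ are active. ∎

## 3 Methodology

Let $f$ be admissible of order $\nu$, and let $x_0,\dots,x_N\in K$. Fix an integer $a$ with $2^a\ge4(L+1)$, so that $a\ge4$. A *table of accuracy $p$* on the times $t,\dots,t'$ is a list of dyadic vectors $Y=(y_t,\dots,y_{t'})$ with $\|y_k-x_k\|\le2^{-p}$.

Given such a table and a dyadic vector $z$, compute dyadic $F_k$ and $A_k$ within $2^{-2p}$ of $f(y_k)$ and $Df(y_k)$. Define, in exact arithmetic,

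$$u_t=z,\qquad u_{k+1}=F_k+A_k(u_k-y_k). \tag{4}$$

Let $\mathcal N_p(Y,z)$ be the list of the $u_k$, truncated to $2p$ binary places. This is one Newton step.

**Lemma 3.** Let $m\ge\max(1,t'-t)$, $2^{-p}\le\rho$ and $\|z-x_t\|\le2^{-2p}$. Then $\mathcal N_p(Y,z)$ has accuracy $2p-am$. If $p$ and the lengths of $Y$ and $z$ are $N^{O(1)}$, it can be computed with memory $O(\log^\nu N)$.

*Proof.* Put $\eta=2^{-2p}$ and $\varepsilon_k=\|u_k-x_k\|$. By (2),

$$u_{k+1}-x_{k+1}=A_k(u_k-x_k)+\bigl(F_k-f(y_k)\bigr)+\bigl(A_k-Df(y_k)\bigr)(x_k-y_k)+e_k,$$

where $\|e_k\|\le L\eta$. Thus $\varepsilon_{k+1}\le(L+1)\varepsilon_k+(L+2)\eta$. Since $L\ge2$, this implies

$$\varepsilon_{k+1}+2\eta\le(L+1)(\varepsilon_k+2\eta).$$

Hence $\varepsilon_k\le3(L+1)^m\eta$. After truncation the error is at most $4(L+1)^m\eta\le2^{am}\eta$.

For the memory bound, write (4) as

$$\begin{pmatrix}u_{k+1}\\1\end{pmatrix}=\begin{pmatrix}A_k&F_k-A_ky_k\\0&1\end{pmatrix}\begin{pmatrix}u_k\\1\end{pmatrix}.$$

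The matrices are obtained from $Y$ with memory $O(\log^\nu N)$. Clear their denominators and apply (F3) and (F1). ∎

The method for $P\ge N$ output bits has five steps.

**(a) Choose the blocks.** Put $s=\lceil\log N\rceil^\nu$ and $b=\lceil\sqrt{Ns}\,\rceil+\lceil\log(1/\rho)\rceil$. Let $M$ be the least number $b2^j$, $j\ge0$, with $M\ge P$. The block $(t,m)$ consists of the times $t,\dots,\min(t+m,N)$. Starting from $(0,M)$, split each block $(t,2m)$ into $(t,m)$ and $(t+m,m)$ until the size is $b$. Omit the second half when $t+m\ge N$. Each block $(t,m)$ receives a *seed*, which is a vector with $4am+1$ binary places, and returns a table.

**(b) Start.** The seed of $(0,M)$ is $x_0$, truncated.

**(c) Iterate on the shortest blocks.** For a block $(t,b)$, let $y_t$ be the seed. Let $y_{k+1}$ approximate $f(y_k)$ within $2^{-4ab}$, with $4ab+O(1)$ places. Return this list.

**(d) Join the halves.** For a block $(t,2m)$ with seed $z$:

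- Give $z$, truncated, to the first half, and obtain its table $Y'$.
- If the second half is present, give it the last entry of $\mathcal N_{3am}(Y',z)$, truncated, and obtain its table $Y''$.
- Let $Y$ be $Y'$, followed by the entries of $Y''$ after time $t+m$ if there are any. Return $\mathcal N_{4am}(\mathcal N_{3am}(Y,z),z)$.

**(e) Evaluate the conditional number.** Let $(y_k)$ be the table of $(0,M)$. Compute $A_k$ within $2^{-3aM}$ of $Df(y_k)$. Substitute $y_0$, $y_N$ and $A_{N-1}\cdots A_0$ into (1).

These steps define the seeds and tables. The algorithm does not store them, but produces their bits on request through Lemma 2.

## 4 Results

### 4.1 Smooth Maps

**Theorem 4.** Let $f$ be admissible of order $\nu$, and fix $\gamma\ge1$. Suppose that $2\le N\le P\le N^\gamma$ and $x_0,\dots,x_N\in K$. Given read access to the first $O(P)$ digits of $x_0$, the method prints $x_0,\dots,x_N$ and $J_N$ within $2^{-P}$, with memory

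$$O\!\left(\sqrt{N\log^\nu N}\right).$$

If $\|x_0\|$, $\|x_N\|$ and $\|J_N\|$ are at least $2^{-P}$, it also prints $\Lambda_N$ within $2^{-P}$.

No hyperbolicity or genericity is assumed. In the setting of Proposition 1(ii), with $\lambda>-\infty$, the last condition holds almost surely for $P=N^2$ and all large $N$.

*Proof.* **Accuracy of the tables.** We prove by induction on the size that, if the seed of $(t,m)$ is within $2^{-4am}$ of $x_t$, then its table has accuracy $3am$.

In step (c), the errors satisfy $\varepsilon_t\le2^{-4ab}$ and $\varepsilon_{k+1}\le L\varepsilon_k+2^{-4ab}$. Inductively,

$$\varepsilon_k\le(L+1)^{k-t}2^{-4ab}\le2^{-3ab}\le\rho,$$

which also justifies each use of (2).

In step (d), the seed $z$ has error at most $2^{-8am}$. This meets the seed hypothesis of Lemma 3 for both $p=3am$ and $p=4am$.

- The first half receives a seed with error at most $2^{-8am}+2^{-4am-1}\le2^{-4am}$. Hence $Y'$ has accuracy $3am$.
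- The table $\mathcal N_{3am}(Y',z)$ has accuracy $6am-am=5am$. The second seed has error at most $2^{-5am}+2^{-4am-1}\le2^{-4am}$. Hence $Y$ has accuracy $3am$.
- The whole block has at most $2m$ steps. The last two Newton steps therefore give accuracy $6am-2am=4am$, and then $8am-2am=3a(2m)$.

This completes the induction. In particular, the final table has accuracy $3aM$.

**Accuracy of the estimate.** In step (e), $\|A_k\|\le L+1$ and $\|A_k-Df(x_k)\|\le(L+1)2^{-3aM}$. Replacing one factor at a time gives

$$\|A_{N-1}\cdots A_0-J_N\|\le N(L+1)^N2^{-3aM}\le2^{-2aM}\le2^{-8P}.$$

Under the last hypothesis, each norm in (1) has relative error at most $2^{-7P}$. The resulting error in $\log\kappa_N$ is at most $6\cdot2^{-7P}\le2^{-P-1}$. It remains only to evaluate the expression in step (e) within $2^{-P-1}$.

**Memory.** There are $\lceil N/m\rceil$ blocks of size $m$, and $O(\log N)$ sizes. Each block contributes its seed, its table and at most two intermediate tables, all written in fixed formats. This gives

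$$h=O(N/b+\log N)$$

strings of length $N^{O(1)}$, named by block and role. Order them as steps (b)–(d) define them, and append the output of (e).

By Lemma 3 and (F1)–(F3), all these strings are light except the tables of step (c). Such a table depends only on its seed, which has $B=O(b)$ bits because $K$ is bounded. Any of its bits is found with memory $O(b)$ by iterating and retaining only the current point.

Lemma 2 also evaluates this function on arguments that are not true seeds. To make it total, return zero whenever the calculation exceeds its number format, its $O(b)$ memory allowance or $2^{O(b)}$ steps. With suitable constants, true seeds never trigger these limits. The tables of step (c) are therefore narrow.

Lemma 2 now gives memory $O(Ns/b+s\log N+b)=O(\sqrt{Ns})$. ∎

### 4.2 Piecewise Affine Maps

The Lozi map is not smooth, and Lemma 3 can fail near its fold. A different reduction to Lemma 2 handles all its orbits, including those that meet the fold.

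Fix a real quadratic field $E=\mathbb Q(\sqrt R)$ and finitely many affine forms $\ell_i$ on $\mathbb R^d$. The *symbol* of $x$ is the list of signs of the $\ell_i(x)$, taken in $\{-,0,+\}$. Suppose that $f$ is given by one affine formula for each symbol, and that all coefficients lie in $E$. Continuity is not required. Here $J_N$ is the product of the linear parts used along the orbit.

**Theorem 5.** Fix $\gamma\ge1$, and let $x_0\in E^d$ be written with at most $N^\gamma$ bits. The points $x_0,\dots,x_N$, their symbols and $J_N$ can be computed exactly with memory $O(\sqrt{N\log N})$. If $x_0$, $x_N$ and $J_N$ are nonzero, the same memory gives $\Lambda_N$ within $2^{-N^\gamma}$.

*Proof.* Put $b=\lceil\sqrt{N\log N}\,\rceil$ and $s=\lceil\log N\rceil$. We show that, given the symbols before time $t$, the next $b$ symbols are defined by $O(1)$ light and narrow strings, with $B=O(b)$.

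**The current point.** In homogeneous coordinates, $x_t$ is obtained from $x_0$ by a known product of matrices over $E$. Use the basis $1,\sqrt R$ and clear denominators. By (F3), the exact vector

$$X=(1,\,x_t,\,\sqrt R,\,\sqrt R\,x_t)\in E^e,\qquad e=2d+2,$$

is light. Field operations and comparisons in $E$ reduce to a bounded number of integer operations. Dyadic approximation uses a geometrically convergent binomial series for $\sqrt R$. All of these need logarithmic memory by (F2).

**The tests to be made.** Let $0\le j<b$. Given the symbols at times $t,\dots,t+j-1$, each $\ell_i(x_{t+j})$ is a positive multiple of $w\cdot X$ for some $w\in\mathbb Z^e$. Here $\|w\|_1\le W$, for an integer $W=2^{O(b)}$ fixed in advance. The vector $w$ is computed from those symbols alone with memory $O(b)$. It therefore suffices to find $O(b)$ bits that determine the sign of $w\cdot X$ for every such $w$.

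**Compression.** We use the construction of Frank and Tardos [6]. Put $X_1=X$. If $X_i=0$, put $v_i=X_{i+1}=0$.

Otherwise let $\xi=X_i/\|X_i\|$, and let $\xi'$ be an $O(b)$-bit approximation within $(4W)^{-e-1}$. Dirichlet's approximation theorem provides an integer $1\le q\le(4W)^e$ and $v_i\in\mathbb Z^e$ with $\|q\xi'-v_i\|\le1/(4W)$. Exhaustive search finds the first such pair from $\xi'$ with memory $O(b)$, so the pair is narrow. Put $X_{i+1}=q\xi-v_i$. The strings $\xi$, $\xi'$ and $X_{i+1}$ are light, and

$$\|X_{i+1}\|\le\frac1{2W}.$$

If a coordinate of $\xi$ is $0$ or $\pm1$, the same coordinate of $X_{i+1}$ is an integer of modulus less than 1, so it vanishes. The number of nonzero coordinates thus decreases strictly until it is zero, and $X_{e+1}=0$.

For $\|w\|_1\le W$ we have

$$q\,w\cdot\xi=w\cdot v_i+w\cdot X_{i+1},\qquad |w\cdot X_{i+1}|\le\tfrac12.$$

So $w\cdot X_i$ has the sign of the integer $w\cdot v_i$ if that integer is nonzero, and the sign of $w\cdot X_{i+1}$ otherwise. Hence $w\cdot X$ has the sign of the first nonzero number among $w\cdot v_1,\dots,w\cdot v_e$, and it vanishes if they all do.

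**Memory.** The concatenation $(v_1,\dots,v_e)$ is light and has $O(b)$ bits. The next $b$ symbols form a narrow string with this argument. Over all blocks there are $O(N/b+1)$ strings, so Lemma 2 gives memory $O(\sqrt{N\log N})$.

Given all the symbols, the orbit and $J_N$ are light. A nonzero element of $E$ written with $N^{O(1)}$ bits has modulus at least $2^{-N^{O(1)}}$, as multiplication by its conjugate shows. The approximation of $\Lambda_N$ is therefore light as well. ∎

### 4.3 Continuous Systems

**Corollary 6.** Let $V$ be a polynomial vector field with rational coefficients, and let $K$ be compact. For a sufficiently small rational $\theta>0$, the time-$\theta$ map is admissible of order 2. Theorem 4 thus applies to every trajectory that stays in $K$ up to time $T=N\theta$, with memory $O(\sqrt T\log T)$. The estimate per unit time is $\Lambda_N/\theta$.

*Proof.* Choose $\theta$ so that the flow $\varphi_t(y)$ is holomorphic and bounded for complex $|t|\le2\theta$ and complex $y$ within distance 2 of $K$. With $\mathcal L=\sum_iV_i\partial_i$,

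$$\varphi_\theta(y)=\sum_{j\ge0}\frac{\theta^j}{j!}(\mathcal L^j\mathrm{id})(y).$$

By Cauchy's estimates, the $j$-th term and its first derivatives are $O(2^{-j})$ on $K_1$. Hence $O(n)$ terms give error $2^{-n}$.

These terms have degree $O(n)$. Their coefficients come from powers of the matrix of $\mathcal L$, truncated to monomials up to that degree. This matrix has size $n^{O(1)}$, and the entries of the required powers have $n^{O(1)}$ bits. Repeated squaring composes $O(\log n)$ matrix multiplications, each needing memory $O(\log n)$ by (F2). By (F1), the total is $O(\log^2n)$. ∎

Table 1 lists the consequences for the four maps of [16] and for one flow. The initial conditions in [16] are rational, so their digits can be generated in logarithmic memory and no long input has to be kept.

**Table 1.** Memory sufficient for the true orbit and the conditional number estimate.

| System | Equations | Orbits covered | Memory (bits) |
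|---|---|---|---|
| Logistic | $rx(1-x)$, rational $r\in[0,4]$ | all in $[0,1]$ | $O(\sqrt{N\log N})$ |
| Sine | $1.2\pi\sin x$ | all in $[-4,4]$ | $O(\sqrt{N\log N})$ |
| Hénon | $(1-1.4x^2+y,\ 0.3x)$ | all in a fixed compact set | $O(\sqrt{N\log N})$ |
| Lozi | $(1-\frac{1+\sqrt5}{2}\lvert x\rvert+y,\ -0.3x)$ | all in $\mathbb Q(\sqrt5)^2$ | $O(\sqrt{N\log N})$ |
| Lorenz | rational parameters | all in a fixed compact set | $O(\sqrt T\log T)$ |

### 4.4 Limits to Further Improvement

**Proposition 7.** Let $S(N)\ge\log N$. Suppose that, for every admissible map of order 1 and every orbit in $K$, the point $x_N$ can be computed within $1/4$ with memory $O(S(N))$. Then the state of any multitape Turing machine after $N$ steps can be computed with memory $O(S(N))$.

*Proof.* We use Moore's encoding [12]. Let the alphabet be $\{0,\dots,g-1\}$, where $g$ is a power of two and $0$ is the blank. Split each tape at its head, and encode each half $c_1c_2\dots$ by $\sum_i2c_i(2g)^{-i}$. Add one integer coordinate for the state.

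Codes beginning with $c$ lie in $[c/g,\ c/g+1/(2g)]$, and these intervals are disjoint. Removing or inserting a leading $c$ is the affine map $x\mapsto2gx-2c$ or $x\mapsto(x+2c)/(2g)$. All configurations therefore lie in a finite union $K$ of disjoint closed boxes, on each of which one machine step is affine with dyadic coefficients.

Extending these formulas to disjoint neighbourhoods gives an admissible map of order 1. The digits of $x_0$ are read from the machine's input, and rounding one coordinate of $x_N$ gives the state. ∎

Theorem 4 thus contains the bound of Williams [19], and any asymptotic improvement for the whole class would improve his theorem. This is not an unconditional lower bound, and individual maps may admit better algorithms.

## 5 Conclusion

The conditional number measures the bits of the initial condition that an orbit consumes, and their number per iteration tends to the LLE. These bits need not be held in memory. The estimate of [16] can be evaluated along the true orbit, with a guaranteed error and in any dimension, using $O(\sqrt{N\log N})$ bits where earlier rigorous methods use order $N$. The method extends to piecewise affine maps and, with one more factor $\sqrt{\log N}$, to polynomial flows.

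The saving is paid for in time. For maps of order 1 the running time is bounded only by $2^{O(\sqrt{N\log N})}$, so the algorithm is not a practical replacement for multiple-precision iteration. The error guarantee concerns $\Lambda_N$, whose rate of convergence to $\lambda$ depends on the system. It remains open whether sublinear memory and polynomial time can be achieved together.
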